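\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{pr}{Proposition}
\newcommand{\un}{\underline{n}}
\newcommand{\Ttwo}{\underline{2}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PT}{P_n^{(T)}}
\newcommand{\pT}{p_n^{(T)}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Proof}{\noindent{\em Proof:} }
\newcommand{\Qed}{\hfill$\Box$\par\medskip}

\title{Generic Semisimplicity of\\ Ramified Partition Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin and Elgamal attached a ramified partition algebra $\PT(\QQ)$ to each
finite poset $T$, and proved that it is generically semisimple when $T$ is
the two--element chain. We give a short direct proof, valid for every $T$
and over every field in which $n!\neq 0$. It rests on two observations about
the coefficient of a diagram $a$ in a product $axa$, and uses no information
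about simple modules. We also give short proofs, for every $T$, of their
results on quasi--heredity and on non--semisimplicity at integer parameters.
\end{abstract}

\section{Introduction}

Let $k$ be a field, $T$ a finite poset, and $\QQ=(Q_t)_{t\in T}$ a tuple of
scalars. The ramified partition algebra $\PT(\QQ)$ of Martin and Elgamal
\cite{ME} is a subalgebra of a tensor product of partition algebras
$P_n(Q_t)$ \cite{Martin94}. It was introduced for the study of clock models
in Statistical Mechanics, and has since been applied to plethysm \cite{BPW}.

The main theorem of \cite{ME} (Theorem~1 there) says that $\PT$ is
{\em generically semisimple} when $T$ is the chain $\Ttwo=\{1<2\}$. The field
is required to make certain group algebras semisimple. The groups are
subgroups of the symmetric group $S_n$, and include $S_n$ itself, so the
requirement is that $n!\neq0$ in $k$. The proof first establishes
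quasi--heredity, constructs the standard modules, and shows that one of them
is generically simple. It then reaches the others by induction, using
globalisation functors, a restriction rule, and Frobenius and
Brauer--Humphreys reciprocity. The case of other posets is left open
\cite[\S5]{ME}.

Later work offers two other routes. For $T=\Ttwo$ and large integer
parameters, the algebra is the centraliser of a wreath product of symmetric
groups acting on tensor space \cite{Kennedy,BPW}. In characteristic zero this
gives a semisimple specialisation, after which one may appeal to the openness
of semisimplicity (cf. \cite[\S1]{CPS99}). Stability under transposition can
replace the centraliser property here, but one still needs the tensor
representation, its faithfulness, the openness theorem, and characteristic
zero. Alternatively one may use Wilcox's twisted form
\cite[Theorem~15]{Wilcox} of the Munn--Ponizovskii criterion for semigroup
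algebras (cf. \cite{Munn}). This uses the structure theory of finite
semigroups to reduce the problem to the inversion of {\em sandwich matrices}
over the algebras of the maximal subgroups.

Here we show directly that the radical is zero. For each basis diagram $a$,
consider the linear function which takes $x$ to the coefficient of $a$ in
$axa$. Up to a product of factorials this function is a trace, so it vanishes
on the radical (proposition~\ref{trace}). As the parameters tend to infinity
these functions, suitably scaled, become a unitriangular system, so
generically they have no common zero except $x=0$
(proposition~\ref{count}). This is the entire proof. It works at a single
value of $n$, and is the same for every $T$ and every admissible field.

The sandwich matrix criterion is the closest earlier work, and the individual
devices are classical. The trace is the one in the trace form proof of
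Maschke's theorem. The use of leading terms to show that a diagram
determinant is non--zero is as in \cite{MS} and \cite[\S3.3]{ME}. The
simplification comes from applying these devices to the product $axa$, for
then there is no need to decompose the algebra or to identify its groups.

We recall the definitions in \S\ref{prelim} and prove the theorem in
\S\ref{generic}. The remaining structural results of \cite{ME} are not needed
for this, but we recover them in \S\ref{further}.

\section{Preliminaries}\label{prelim}

\subsection{The algebras $\PT$}

Fix $n\geq1$, and put $\un=\{1,\ldots,n\}$ and $\un'=\{1',\ldots,n'\}$. Let
$p_n$ be the set of partitions of $\un\cup\un'$. We call these
{\em diagrams}, with upper row $\un$ and lower row $\un'$. Exchanging the two
rows of $a$ gives a diagram $a^o$. We write $b\leq a$ if every part of $b$ is
contained in a part of $a$.

To form the {\em stack} of a sequence of diagrams, identify the lower row of
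each with the upper row of the next, and join two nodes whenever they lie in
a common part of one of the diagrams. The connected components induce a
partition of the top and bottom rows, called the {\em outcome}. A component
meeting neither of these rows is {\em closed}. The partition algebra $P_n(Q)$
has basis $p_n$, and the product of a sequence of diagrams is $Q^c$ times the
outcome of their stack, where $c$ is the number of closed components. We
write $a\circ b$ for the outcome of the stack of $a,b$.

Now let $T$ be a poset on $\{1,\ldots,d\}$, with $d\geq1$, and put
\[
\pT=\{\,(a_1,\ldots,a_d)\in (p_n)^d \;:\;
      a_s\leq a_t \mbox{ whenever } s\leq t \mbox{ in } T\,\}.
\]
We identify such a tuple with
$a_1\otimes\cdots\otimes a_d\in\bigotimes_t P_n(Q_t)$, and call $a_t$ its
{\em level} $t$. The set $\pT$ contains the identity and is closed under
$a\mapsto a^o$, applied at each level. It is also closed under $\circ$, since
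adding connections to a stack can only coarsen its outcome. Its span is
therefore a subalgebra, and this is $\PT=\PT(\QQ)$.

We say that $\PT$ is {\em generically semisimple} over $k$ if there is a
non--zero polynomial over $k$ in $d$ variables such that $\PT(\QQ)$ is
semisimple at every point $\QQ$, over $k$ or an extension field, at which the
polynomial does not vanish.

\subsection{Notation and an example}

A part $q$ of $a\in p_n$ is {\em propagating} if it meets both rows. Its
{\em halves} are then $q^+=q\cap\un$ and $q^-=q\cap\un'$. Let $r(a)$ be the
number of propagating parts of $a$, and $\nu(a)$ the number of other parts.
Only the first factor of a stack touches the top row, so we have:
\begin{itemize}
\item[$(*)$] Each non--propagating part in the upper row of the first factor
is a part of the outcome. Every other part of the outcome meets the top row
in a (possibly empty) union of upper halves of the first factor. The same
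holds for the last factor and the bottom row.
\end{itemize}
In particular $r(a\circ b)\leq\min(r(a),r(b))$. Thus for each $r$ the
diagrams with fewer than $r$ propagating parts span an ideal $I_r$ of
$P_n(Q)$.

Write $[a]\,x$ for the coefficient of a basis element $a$ in $x$. Treating
the $Q_t$ as indeterminates, define a matrix $D$ and a polynomial
$\Delta\in\mathbb{Z}[Q_1,\ldots,Q_d]$ by
\[
D_{ab}=[a](ab^oa)=\prod_t\,[a_t](a_tb_t^oa_t)\quad(a,b\in\pT),
\qquad \Delta=\det D .
\]
For example, take $n=1$ and $T=\Ttwo$, and put $u=\{\{1\},\{1'\}\}$. In the
basis $(u,u)$, $(u,1)$, $(1,1)$ we have
\[
D=\begin{pmatrix}
Q_1^2Q_2^2 & Q_1^2Q_2 & Q_1Q_2\\
0 & Q_1^2 & Q_1\\
0&0&1
\end{pmatrix},
\qquad \Delta=Q_1^4Q_2^2 .
\]

\section{Generic structure of $\PT$}\label{generic}

\begin{pr}\label{trace}
Suppose that $n!\neq0$ in $k$. Let $a\in\pT$ and $x\in\PT$. If $ax$ is
nilpotent then $[a](axa)=0$.
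\end{pr}
\Proof
First let $a\in p_n$ be a single diagram, with propagating parts
$q_1,\ldots,q_r$. For $w\in S_r$ let $a^w$ be obtained from $a$ by replacing
these parts with the sets $q_i^+\cup q_{w(i)}^-$. The $r!$ diagrams $a^w$ are
a basis of a subspace $V_a$ of $P_n(Q)/I_r$.

Let $b\in p_n$. By $(*)$, the parts of $a\circ b\circ a^w$ are the
non--propagating parts of $a$ together with certain unions of the $2r$ halves
$q_i^{\pm}$. If $r$ of these unions propagate, then each consists of one
upper and one lower half. So $a\circ b\circ a^w$ either lies in $I_r$ or is
some $a^{w'}$, and left multiplication by $ab$ preserves $V_a$.

The stack of $a,b,a^w$ differs from that of $a,b,a$ only in the bottom row,
where $q^-_{w(i)}$ is attached in place of $q_i^-$. The two stacks thus have
the same closed components, and the first has outcome $a^w$ exactly when the
second has outcome $a$. Hence every diagonal entry of $ab$ on $V_a$ equals
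$[a](aba)$, and
\[
\tr(ab\,|\,V_a)=r!\;[a](aba).
\]

For $a\in\pT$ take the subspace $V_a=\bigotimes_t V_{a_t}$ of the
$\PT$--module $\bigotimes_t \bigl(P_n(Q_t)/I_{r(a_t)}\bigr)$. Multiplying the
last equation over the levels, and extending linearly in $b$, we get
\[
\tr(ax\,|\,V_a)=\Bigl(\prod_t r(a_t)!\Bigr)\,[a](axa).
\]
A nilpotent operator has trace zero, and the factorials are non--zero in $k$.
\Qed

\begin{pr}\label{count}
Let $a,b\in p_n$, and let $Q$ be an indeterminate.\\
(i) If $ab^oa=Q^ca$ then $c\leq\nu(a)$, with equality only if $b\leq a$.\\
(ii) $aa^oa=Q^{\nu(a)}a$.
\end{pr}
\Proof
Name the four rows of the stack of $a,b^o,a$, from top to bottom, as follows:
\[
\un \;\overset{a}{\longleftrightarrow}\; \un'
    \;\overset{b}{\longleftrightarrow}\; \un
    \;\overset{a}{\longleftrightarrow}\; \un' .
\]
Each pair of adjacent rows is then a copy of $\un\cup\un'$, joined according
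to the partition shown. Consider the parts of $a$ as subsets of the two
middle rows. The outer factors connect up each non--propagating part. They
also join each half of a propagating part $q$ to the copy of $q$ in the two
outer rows. They make no other connections to the middle rows.

(i) Every closed component is a union of non--propagating parts of $a$, so
$c\leq\nu(a)$. If equality holds then each of these parts is a whole
component, so $b$ joins it to no other part of $a$. Nor does $b$ join two
different propagating parts of $a$, for they would then be joined in the
outcome, which is $a$. Hence $b\leq a$.

(ii) When $b=a$, the only effect of the middle factor is to join $q^+$ to
$q^-$ for each propagating part $q$. The outcome is $a$, and the closed
components are the $\nu(a)$ non--propagating parts.
\Qed

\begin{theo}\label{main}
Let $T$ be any finite poset and $k$ any field in which $n!\neq0$. Then
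$\Delta$ is a non--zero polynomial over $k$, and $\PT(\QQ)$ is semisimple
whenever $\Delta(\QQ)\neq0$. Thus $\PT$ is generically semisimple.
\end{theo}
\Proof
Divide row $a$ of $D$ by $\prod_tQ_t^{\nu(a_t)}$. By
proposition~\ref{count} the entries become polynomials in the $Q_t^{-1}$. The
constant term of entry $(a,b)$ is $1$ if $b=a$, and is $0$ unless
$b_t\leq a_t$ for all $t$. So the constant terms form a unitriangular matrix,
and the rescaled determinant has constant term $1$. Therefore $\Delta$ is
non--zero over every field.

Now specialise $\QQ$, and let $x=\sum_b x_b\,b^o$ lie in the radical of
$\PT(\QQ)$. For each $a\in\pT$ the element $ax$ is nilpotent, so by
proposition~\ref{trace}
\[
\sum_b D_{ab}(\QQ)\,x_b=[a](axa)=0 .
\]
If $\Delta(\QQ)\neq0$ then $x=0$.
\Qed

The case $T=\Ttwo$ is \cite[Theorem~1]{ME}.

\section{Heredity and exceptional parameters}\label{further}

\subsection{Heredity and simple modules}

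Suppose here that $n!\prod_tQ_t\neq0$ in $k$. The argument which follows is
the usual one for regular monoids and their twisted algebras (cf.
\cite{Putcha,BD,LS}), written in terms of a groupoid (cf. \cite{EM}).

We use the following standard criterion \cite{DR}. Let
$0=J_0\subset\cdots\subset J_l=A$ be ideals of a finite dimensional algebra,
and put $A_i=A/J_{i-1}$. Suppose there are idempotents $e_i\in J_i$ such that
$e_iA_ie_i$ is semisimple and the multiplication map
\begin{equation}\label{mult}
A_ie_i\otimes_{e_iA_ie_i}e_iA_i\longrightarrow J_i/J_{i-1}
\end{equation}
is bijective. Then $A$ is quasi--hereditary. Its standard modules are the
$A_ie_i\otimes_{e_iA_ie_i}L$, for $L$ a simple $e_iA_ie_i$--module, and their
heads give each simple $A$--module exactly once.

The {\em top} of $a\in\pT$ is the tuple of restrictions of the $a_t$ to
$\un$, with the halves of propagating parts marked. The {\em bottom} of $a$
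is the top of $a^o$. Thus $a$ consists of a top, a bottom, and a bijection
between their marked parts at each level. Suppose that $h$ is both the bottom
of $a$ and the top of $b$. Then $a\circ b$ is obtained by composing the
bijections, and $ab=Q^h\,a\circ b$, where $Q^h$ has one factor $Q_t$ for each
unmarked part of $h$ at level $t$. So $\pT$ is the set of arrows of a
groupoid, whose objects are the tops and in which $a^o$ is inverse to $a$.

List the connected components $C_1,\ldots,C_l$ of this groupoid in weakly
increasing order of the {\em rank} $\sum_tr(a_t)$ of their arrows. Choose an
object $h_i$ of $C_i$, let $G_i$ be its automorphism group, and let $e_i$ be
its identity arrow divided by $Q^{h_i}$. Put $A=\PT$, and let $J_i$ be the
span of the arrows of $C_1,\ldots,C_i$.

\begin{pr}\label{qh}
The algebra $\PT$ is quasi--hereditary, with standard modules
$A_ie_i\otimes_{kG_i}L$. Its simple modules are indexed by the pairs $(i,L)$,
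where $L$ is a simple $kG_i$--module.
\end{pr}
\Proof
By $(*)$, either $a\circ b$ has smaller rank than $a$ or it has the same top;
and similarly for $b$ and the bottom. So each $J_i$ is an ideal. It follows
also that $A_ie_i$ has as basis the arrows with bottom $h_i$, and $e_iA_i$
those with top $h_i$. Hence $g\mapsto g/Q^{h_i}$ is an isomorphism
$kG_i\to e_iA_ie_i$. This algebra is semisimple by Maschke's theorem, since
$G_i$ embeds in $(S_n)^d$.

Every arrow of $C_i$ factors through $h_i$ as $a\circ b$, uniquely up to
replacing $(a,b)$ by $(a\circ g,\,g^{-1}\circ b)$ with $g\in G_i$. Thus, up
to the factor $Q^{h_i}$, the map (\ref{mult}) takes a basis to a basis.
\Qed

When also $\Delta(\QQ)\neq0$, these standard modules are simple by
Theorem~\ref{main}.

For $T=\Ttwo$ call the parts at levels $1$ and $2$ {\em inner} and
{\em outer}. The only constraint on the marking of a top is that each marked
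inner part lies in a marked outer part. The arrows between two tops are all
the pairs of bijections which respect this containment. A component is
therefore determined by the unordered list $\lambda$ which records, for each
marked outer part, the number of marked inner parts in it (zeros are
allowed). A list occurs precisely when $\sum_i\max(\lambda_i,1)\leq n$, and
its group is
\[
\prod_{j\geq0}S_j\wr S_{m_j},
\]
where $m_j$ is the multiplicity of $j$ in $\lambda$. This gives the standard
modules and the index set of \cite[\S3.3, \S3.5]{ME}.

\subsection{Exceptional parameters}

By \cite[Theorem~2]{ME}, if every $Q_t$ is a natural number then $\PT$ is
non--semisimple for large $n$. Whitney's expansion of the chromatic
polynomial \cite{Whitney} supplies an explicit element of the radical.

\begin{theo}\label{exceptional}
Let $k$ be any field, and suppose that $Q_s=m$ in $k$ for some $s\in T$ and
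some integer $m\geq0$. Then $\PT(\QQ)$ is non--semisimple for all $n>m$.
\end{theo}
\Proof
For each set $E$ of edges of the complete graph on $\un$, define
$a^E\in\pT$ as follows. At every level the lower nodes are singletons. The
upper row is divided into singletons at the levels $t<s$ in $T$, is divided
into the connected components of $(\un,E)$ at level $s$, and is a single part
at all other levels. Put
\[
x=\sum_E(-1)^{|E|}a^E .
\]
Then $x\neq0$, since $a^E=a^{\emptyset}$ only for $E=\emptyset$.

Let $b\in\pT$ have no propagating parts at any level. Then $b\circ a^E$ is
independent of $E$, and the scalar in $ba^E$ depends on $E$ only through its
level $s$ factor. This factor counts the colourings $f$ of the middle row
with $m$ colours which are constant on the lower parts of $b_s$ and on the
edges in $E$. In the alternating sum over $E$, a colouring constant on the
lower parts of $b_s$ contributes
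\[
\sum_E(-1)^{|E|}\prod_{\{i,j\}\in E}\delta_{f(i),f(j)}
=\prod_{i<j}\bigl(1-\delta_{f(i),f(j)}\bigr).
\]
This is zero because $n>m$, so $bx=0$. For any $y\in\PT$ the element $xy$ is
a combination of such elements $b$, so $xyx=0$. Thus $x$ generates a
non--zero ideal of square zero.
\Qed

\section{Discussion}

The condition on $k$ in Theorem~\ref{main} cannot be weakened. The basis
elements with $r(a_t)<n$ for some $t$ span an ideal, and the quotient is the
algebra of a finite group containing $S_n$. If $n!=0$ in $k$ then this
quotient is not semisimple, whatever the value of $\QQ$.

The poset entered \S\ref{generic} only through the fact that $\pT$ is a
submonoid of $(p_n)^d$ closed under $a\mapsto a^o$. The same proof therefore
applies to the span of any such submonoid. Examples are the Brauer and
Temperley--Lieb algebras, and the tonal partition algebras of \cite{ABKMP}.

We have not factorised $\Delta$, nor determined the exact set of
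non--semisimple parameters for given $n$ and $T$. For such finer questions
the tower methods of \cite{ME} remain useful (cf. \cite{ABKMP,GW}).

\end{document}
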